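\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A_\delta}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\h}[2]{\widehat{H^{#1}_{#2}}}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}

\begin{document}

\title[Optimal wellposedness for the modified KdV-equation]{The optimal wellposedness range for the modified KdV-equation in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the modified KdV-equation
\[u_t+u_{xxx}=(u^3)_x,\hspace{2cm}u(0)=u_0\]
for real data with finite norm $\n{u_0}{\h rs}=\n{\jb\xi^s\widehat{u_0}}{L^{r'}}$, where $1\le r\le\infty$, $r\ne2$. The problem is locally wellposed if and only if either $1<r\le4$ and $s\ge\frac12-\frac1{2r}$, or $r=1$ and $s>0$. In all other cases, including the critical one $(r,s)=(1,0)$, there is norm inflation. For $r\le2$ the solutions are global in time. The proof uses a tame trilinear estimate involving a Morrey norm, which is controlled by the transmission coefficient.
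\end{abstract}

\maketitle

\section{Introduction}

For the modified KdV- (mKdV-)equation
\begin{equation}\label{1}
u_t+u_{xxx}=(u^3)_x,\hspace{2cm}u(0)=u_0
\end{equation}
with real data on the line, the contraction method yields local wellposedness in $H^s$ exactly for $s\ge\frac14$, see \cite{KPV93,KPV01,CCT}. The scaling $u\mapsto Nu(N^3t,Nx)$ becomes critical only at $s=-\frac12$. To narrow this gap, Gr\"unrock \cite{G04} took data in the spaces $\h rs$ with norm
\[\n{u_0}{\h rs}=\n{\jb\xi^s\widehat{u_0}}{L^{r'}},\qquad \tfrac1r+\tfrac1{r'}=1,\]
and obtained local wellposedness for $\frac43<r\le2$, $s\ge s(r):=\frac12-\frac1{2r}$. Gr\"unrock and Vega \cite{GV} extended this to $1<r\le2$ and posed the critical case $(r,s)=(1,0)$ as an open problem. A local theory for subcritical data with bounded Fourier transform ($r=1$) is due to Correia and C\^ote \cite{CC}, and one in Fourier amalgam spaces to Chen, Guo and Huang \cite{CGH}.

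Below $s(r)$ the flow map is known not to be smooth \cite{CGH}. This does not decide the question of wellposedness. Indeed, Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved that \eqref{1} is globally wellposed in $H^s=\h2s$ for all $s>-\frac12$. In modulation spaces, too, the global result of Oh and Wang \cite{OW2} extends below the threshold of the contraction method \cite{HKVZ}. One might expect the same for all $r$. Moreover, the data of \cite{G04,GV} have global solutions by \cite{HKV}, but that result does not say whether these stay in $\h rs$. The question of global wellposedness is raised in \cite[Remark 1]{CGH}.

In this paper we determine the exact range of local wellposedness for every $r\neq2$. It is
\begin{equation}\label{range}
1<r\le4,\quad s\ge s(r)\hspace{1.2cm}\mbox{or}\hspace{1.2cm}r=1,\quad s>0.
\end{equation}
We prove the following.
\begin{itemize}
\item In the range \eqref{range} the problem is locally wellposed (Theorem \ref{t3}). The new part is $2<r\le4$.
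\item If in addition $r\le2$, it is \emph{globally} wellposed for data of any size (Theorem \ref{t4}). This covers all the spaces of \cite{G04,GV}, the endpoints $s=s(r)$ included.
\item If $1\le r\le\infty$, $r\ne2$, and \eqref{range} fails, there is norm inflation at the origin (Theorem \ref{t5}).
\end{itemize}
So the result of \cite{HKV} has no analogue for any $r\ne2$, and for $r>4$ no amount of regularity is sufficient. The problem of \cite{GV} has a negative answer for the defocusing equation \eqref{1}. We do not decide whether the solutions with $2<r\le4$ are global.

Section 2 reduces the local theory to time-independent estimates on slices where the resonance function is almost constant. This is a version of Bourgain's method \cite{B93}, close in spirit to the localized modulation estimates of \cite{KOY} and the frequency-restricted estimates of \cite{COS}. Section 3 contains the basic inequalities on such slices. They are combined in section 4 into the main nonlinear estimate, in which, for $r\le2$, two of the three factors are measured only in a Morrey norm. Section 5 bounds that norm for all times. There we follow the use of the transmission coefficient in \cite{KT,KVZ} and the idea of Oh and Wang \cite{OW1} to move the spectral parameter horizontally. The counterexamples are given in section 6.

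\section{A Wiener algebra variant of Bourgain's method}

Throughout, $p=r'$, $\widehat u(\xi)=\int e^{-ix\xi}u\,dx$ and $\n f{L^p_s}=\n{\jb\xi^sf}{L^p}$, so that $s(r)=\frac1{2p}$. For an interval $J$ and $c>0$ we write $cJ$ for the concentric dilate. Put
\[\Gamma=\{(\xi_0,\xi_1,\xi_2,\xi_3):\ \xi_0+\xi_1+\xi_2+\xi_3=0\},\qquad\Omega=\xi_0^3+\xi_1^3+\xi_2^3+\xi_3^3,\]
and let $\int_*$ denote integration with respect to $d\xi_1d\xi_2$ over the section $\xi_0=-\xi$ of $\Gamma$. For the profile $f(t,\xi)=e^{-it\xi^3}\widehat u(t,\xi)$ the problem \eqref{1} becomes
\begin{equation}\label{int}
f=\widehat{u_0}+\D_1(f,f,f),
\end{equation}
where, for a bounded function $\mu$ on $\Gamma$,
\[\D_\mu(f_1,f_2,f_3)(t,\xi)=\frac{i\xi}{4\pi^2}\int_*\mu\,\Big(\int_0^te^{it'\Omega}\prod_{j=1}^3f_j(t',\xi_j)\,dt'\Big).\]
By a solution of \eqref{1} we mean a solution of \eqref{int}. The outer integral will converge absolutely, so this amounts to defining $(u^3)_x$ as the limit of its frequency truncations. Real Schwartz data have unique global solutions in $C^\infty(\R,\mathcal S)$, see \cite{K83}. We call them Schwartz solutions.

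\subsection{The spaces}

Let $Z\subset L^1_{loc}(\R)$ be a continuously embedded Banach space such that $|f|\le|g|$ implies $\n fZ\le\n gZ$. For $0<\delta\le1$ let $\A(Z)$ consist of all
\[f(t)=\sum_{k\in\Z}e^{ikt}g_k,\quad|t|\le\delta,\qquad\mbox{with}\qquad\n f{\A(Z)}=\inf\sum_k\n{g_k}Z<\infty.\]
The infimum is over all representations. This is a Banach space contained in $C([-\delta,\delta],Z)$, and restriction to a subinterval does not increase the norm. A scalar function on $[-\delta,\delta]$ can be extended periodically by linear interpolation. Since periodic $H^1$-functions have absolutely convergent Fourier series,
\begin{equation}\label{scal}
\n\phi{\A(\mathbb C)}\lesssim\n\phi{L^\infty(-\delta,\delta)}+\n{\phi'}{L^2(-\delta,\delta)}.
\end{equation}

\subsection{The Duhamel term}

For $R\subset\Gamma$ and $n\in\Z$ we set
\[R_n=R\cap\{n\le\Omega<n+1\},\qquad T_R(g_1,g_2,g_3)(\xi)=|\xi|\int_*\chi_R\prod_{j=1}^3|g_j(\xi_j)|.\]

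\begin{lemma}\label{l1}
Let $Z_0,\dots,Z_3$ be spaces as above, $1\le\nu<\infty$, and assume
\begin{equation}\label{slice}
\Big(\sum_n\n{T_{R_n}(g_1,g_2,g_3)}{Z_0}^\nu\Big)^{\frac1\nu}\lesssim\prod_{j=1}^3\n{g_j}{Z_j}.
\end{equation}
Then for $|\mu|\le\chi_R$ we have
\[\n{\D_\mu(f_1,f_2,f_3)}{\A(Z_0)}\lesssim\delta^{\frac1{2\nu}}\prod_{j=1}^3\n{f_j}{\A(Z_j)}.\]
\end{lemma}

\begin{proof}
It suffices to consider $f_j=e^{ik_jt}g_j$. Let $k=k_1+k_2+k_3$. On $R_n$ the time integral is $O(\jb{n+k}^{-1}\prod|g_j|)$, so \eqref{slice} gives absolute convergence for almost every $\xi$. Expanding $e^{it'(\Omega-n)}$ into its power series we get
\[\D_\mu=\sum_{n\in\Z}\sum_{m\ge0}\frac1{m!}\,\phi_{m,n+k}(t)\,G_{m,n}(\xi),\qquad\phi_{m,n}(t)=\int_0^t(it')^me^{int'}dt',\]
with $|G_{m,n}|\le T_{R_n}(g_1,g_2,g_3)$. By \eqref{scal}, $\n{\phi_{m,n}}{\A}\lesssim\delta^{\frac12}$ and $\n{t^m}{\A}\lesssim m+1$. For $n\neq0$, one integration by parts then gives $\n{\phi_{m,n}}{\A}\lesssim(m+1)/|n|$. The claim follows from H\"older's inequality, since $\n{\min(\delta^{\frac12},|n|^{-1})}{\ell^{\nu'}}\lesssim\delta^{\frac1{2\nu}}$.
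\end{proof}

\subsection{An abstract wellposedness theorem}

We call $R$ \emph{covering} if its images $\pi R$ under the permutations $\pi$ of $\xi_1,\xi_2,\xi_3$ cover $\Gamma$.

\begin{satz}\label{t1}
Let $R$ be covering and let \eqref{slice} hold with all $Z_j=Z$. Then for every $M$ there is $\delta=\delta(M)>0$ such that for $\n{\widehat{u_0}}Z\le M$ equation \eqref{int} has a unique solution $f\in\A(Z)$. It has norm at most $2M$ and is a Lipschitz function of the data.

If \eqref{slice} also holds with $Z_0=Z_1=E$ and $Z_2=Z_3=Z$, then $\delta(M)$ can be chosen so that
\begin{equation}\label{pers}
\n f{\A(E)}\le2\n{\widehat{u_0}}E\qquad\mbox{whenever }f\in\A(E).
\end{equation}
\end{satz}

\begin{proof}
With $\mu=\chi_R/\sum_\pi\chi_{\pi R}$ we have $\D_1(f_1,f_2,f_3)=\sum_\pi\D_\mu(f_{\pi1},f_{\pi2},f_{\pi3})$. By Lemma \ref{l1} the right hand side of \eqref{int} is a contraction of the ball of radius $2M$ when $\delta^{1/(2\nu)}M^2$ is small. The same estimate on short intervals shows that two solutions which agree at one time agree nearby. Finally, $\D_1(f,f,f)=6\D_\mu(f,f,f)$ gives
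\[\n f{\A(E)}\le\n{\widehat{u_0}}E+C\delta^{\frac1{2\nu}}M^2\n f{\A(E)}.\qedhere\]
\end{proof}

\section{Bilinear and trilinear estimates}

For $i\ne j$ in $\{0,1,2,3\}$ let
\[d_{ij}=|\xi_i^2-\xi_j^2|+|\xi_i+\xi_j|^{\frac12}.\]
The first term is the Jacobian behind the bilinear Airy-estimate of \cite{G04}. The second is gained from the thickness of the slices $\Gamma_n$.

\begin{lemma}\label{l2}
If the two frequencies other than $\xi_i,\xi_j$ are fixed, then $\int\chi_{\Gamma_n}d_{ij}\,d\xi_i\lesssim1$.
\end{lemma}

\begin{proof}
Here $b=\xi_i+\xi_j$ is fixed. With $x=\xi_i-\xi_j$ we have $\Omega=\frac34bx^2+\mathrm{const}$ and $d_{ij}=|bx|+|b|^{\frac12}$. The set where $\frac34bx^2$ lies in a given unit interval has measure $O(|b|^{-\frac12})$, and the integral of $|bx|$ over it is $O(1)$.
\end{proof}

\begin{kor}\label{k1}
Let $2<r<\infty$, $\frac1\nu=1-\frac2r$ and $\Delta=d_{01}d_{23}+d_{02}d_{13}+d_{03}d_{12}$. Then
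\[\Big\|\int_*\chi_{\Gamma_n}\Delta^{\frac1r}\prod_{j=1}^3|f_j(\xi_j)|\Big\|_{\ell^\nu_n(L^p_\xi)}\lesssim\prod_{j=1}^3\n{f_j}{L^p}.\]
\end{kor}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[\Big(\int_*\chi_{\Gamma_n}(d_{02}d_{13})^{\frac12}|g_1g_2g_3|\Big)^2\le\int_*\chi_{\Gamma_n}d_{13}|g_2|^2\cdot\int_*\chi_{\Gamma_n}d_{02}|g_1g_3|^2.\]
Lemma \ref{l2} bounds the first factor by $C\n{g_2}{L^2}^2$, and the $\xi$-integral of the second by $C\n{g_1}{L^2}^2\n{g_3}{L^2}^2$. Put $F=\prod|f_j(\xi_j)|^p$ and $P=\prod\n{f_j}{L^p}^p$. By symmetry, $U_n=\int_*\chi_{\Gamma_n}(\Delta F)^{\frac12}$ satisfies $\n{U_n}{L^2}\lesssim P^{\frac12}$. For $V_n=\int_*\chi_{\Gamma_n}F$ we have $\sum_n\n{V_n}{L^1}=P$. By H\"older's inequality the integral in question is at most $U_n^{2/r}V_n^{1/\nu}$, and its $L^p$-norm is at most $\n{U_n}{L^2}^{2/r}\n{V_n}{L^1}^{1/\nu}$. Summing in $n$ gives the bound $CP^{1/p}$.
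\end{proof}

For $r\le2$ we need a localized version, expressed through the norms
\[[f]_\ell=\sup_{|J|=\ell}\ell^{-\frac12}\n f{L^2(J)}\qquad(J\mbox{ an interval}).\]
Call a bounded set \emph{simple} if it is a Boolean combination of $O(1)$ sets defined by polynomial inequalities of degree $O(1)$. The coefficients are arbitrary. We use a standard consequence of the Tarski-Seidenberg theorem \cite[Chapter 2]{BCR}: if $w(x)$ is the length of the fibre over $x$ of a simple planar set, then each set $\{w>t\}$ is a union of $O(1)$ intervals. Hence $\int_{w>t}|f|^2\lesssim(|\{w>t\}|+L)[f]_L^2$ for every $L>0$. Integrating over $0<t<\n w{L^\infty}$ yields
\begin{equation}\label{cake}
\int w|f|^2\lesssim(\n w{L^1}+L\n w{L^\infty})\,[f]_L^2.
\end{equation}

\begin{lemma}\label{l3}
Let $S\subset\Gamma_n$ be simple, with $|\xi_0|\lesssim N_0$, $d_{12}\gtrsim D_{12}$, $d_{13}\gtrsim D_{13}$ and $d_{02}\gtrsim D_{02}$ on $S$. Assume that
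\begin{equation}\label{area}
\sup_\xi\int_*\chi_S\lesssim\frac L{D_{13}}.
\end{equation}
Then for all $\ell,\lambda>0$
\[[T_S(f_1,f_2,f_3)]_\ell^2\lesssim N_0^2\,\frac L{D_{13}}\Big(\frac1{D_{12}}+\frac\lambda{D_{02}}\Big)[f_1]_{\lambda\ell}^2\,[f_2]_L^2\,\n{f_3}{L^2}^2.\]
Condition \eqref{area} holds in particular if $\xi_2$ is confined to $O(1)$ intervals of length $L$.
\end{lemma}

\begin{proof}
We have $T_S^2\lesssim N_0^2\int_*\chi_S|f_2|^2\cdot\int_*\chi_S|f_1f_3|^2$. For fixed $\xi_0$, the function $w(\xi_2)=\int\chi_S\,d\xi_1$ is $O(1/D_{13})$ by Lemma \ref{l2}. This proves the last assertion. Together with \eqref{cake} and \eqref{area} it also bounds the first integral by $CLD_{13}^{-1}[f_2]_L^2$.

We integrate the second one over $\xi_0\in J$, $|J|=\ell$, using $\xi_0,\xi_1,\xi_3$ as coordinates. For fixed $\xi_3$ let $w(\xi_1)=\int_J\chi_S\,d\xi_0$. Lemma \ref{l2} gives $\n w{L^\infty}\lesssim1/D_{02}$ and $\n w{L^1}\lesssim\ell/D_{12}$. Now apply \eqref{cake} to $f_1$ with length $\lambda\ell$, and integrate against $|f_3|^2$.
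\end{proof}

For fixed $f_2,f_3$ we write $T_Sf=T_S(f,f_2,f_3)$. We say that $S$ has \emph{type} $(K,\lambda)$ if $[T_Sf]_\ell\lesssim K[f]_{\lambda\ell}$ for all $f$ and all $\ell>0$.

\begin{lemma}\label{l4}
{\rm i)} If $S$ has type $(K,\lambda)$, then $\n{T_Sf}{L^p}\lesssim K\lambda^{-\frac1p}\n f{L^p}$ for $2\le p\le\infty$.

{\rm ii)} Let $\R$ be partitioned into intervals $I$ such that, for a fixed $c$, the sets $I^*=\{\xi:\xi\in cI\mbox{ or }-\xi\in cI\}$ have bounded overlap. Suppose that each set $S\cap\{\xi_0\in I\}$ has type $(K,1)$, uniformly in $I$, and that $\xi_1\in I^*$ on it. Then $S$ has type $(K,1)$.
\end{lemma}

\begin{proof}
i) For $p=\infty$ let $\ell\to0$. For $p=2$ multiply by $\ell^{\frac12}$ and let $\ell\to\infty$. Then interpolate.

ii) Let $\xi_0$ range over an interval $J$ of length $\ell$. At most two of the $I$ meeting $J$ are longer than $\ell$, and for these we use the hypothesis. For the others we use i) with $p=2$. Their sets $I^*$ lie in two intervals of length $O(\ell)$, so they contribute $O(K^2\ell[f]_\ell^2)$ to the integral of $(T_Sf)^2$.
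\end{proof}

\section{The nonlinear estimate}

On $\Gamma$ let $N=\max(1,|\xi_0|,\dots,|\xi_3|)$, and let $B$ be the median of the three numbers $|\xi_0+\xi_i|$, $1\le i\le3$.

\begin{lemma}\label{l5}
We have $B\le2N$, $|\Omega|\lesssim NB^2$ and $\big||\xi_i|-|\xi_j|\big|\le2B$ for all $i,j$. If $NB^2>4$, then one of the following holds, with an absolute constant $c>0$.
\begin{itemize}
\item[(P$_i$)] Here $i\in\{1,2,3\}$, and $|\xi_0^2-\xi_j^2|,\ |\xi_i^2-\xi_j^2|\ge cNB$ for both $j\notin\{0,i\}$.
\item[(T)] One of the four frequencies equals $-3m$, and the other three lie within $|m|/10$ of $m$. In particular $B\sim|m|\sim N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_i=\xi_0+\xi_i$, with moduli $A\le B\le C$. For $\{i,j,k\}=\{1,2,3\}$,
\begin{gather*}
2\xi_0=a_1+a_2+a_3,\qquad2\xi_i=a_i-a_j-a_k,\qquad\Omega=3a_1a_2a_3,\\
|\xi_0^2-\xi_j^2|=|a_j||a_i+a_k|,\qquad|\xi_i^2-\xi_j^2|=|a_k||a_i-a_j|.
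\end{gather*}
This gives the first assertions. If $NB^2>4$, then $N=\max|\xi_j|\sim C$. If $A\le0.99B$, then (P$_i$) holds for the index with $|a_i|=A$. If $A>0.99B$ and $B\le0.99C$, it holds for the index with $|a_i|=C$. Otherwise all $|a_i|$ lie in $[0.98C,C]$. Then one frequency is $\pm\frac12(A+B+C)$ and the others are $\mp\frac12(|a_i|+|a_j|-|a_k|)$, which is (T).
\end{proof}

Let \eqref{range} hold with $r\le2$. We fix
\[\e=\tfrac1{10p},\quad\sigma=0\quad\mbox{if }r>1,\hspace{1.5cm}\e=\sigma=\tfrac1{10}\min(s,1)\quad\mbox{if }r=1,\]
and put $h(M,\ell)=M^{-\sigma}(M\ell^2)^{-\e}$. For an interval $J$ let $N_J=\sup_J|\xi|$, $\omega_J=N_J|J|^2$ and $h_J=h(N_J,|J|)$. Our Morrey space $Y$ is defined by
\[\n fY=\sup_{\omega_J\ge1}h_J^{-1}|J|^{-\frac12}\n f{L^2(J)}.\]
An equivalent norm is given by
\begin{equation}\label{Y}
\n fY\sim\sup_{M\ge1,\ M\ell^2\ge1}h(M,\ell)^{-1}\,[\chi_{\{\jb\xi\ge M\}}f]_\ell.
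\end{equation}
Indeed, an interval of length $\ell\ge M^{-\frac12}$ meeting $\{\jb\xi\ge M\}$ has $N_J\gtrsim M$. After enlarging it by a fixed factor we obtain ``$\gtrsim$''. The converse is immediate for $|J|\le N_J/2$. For longer $J$ one decomposes into the sets $\jb\xi\sim M$ and sums $Mh(M,M)^2=M^{1-2\sigma-6\e}$ over dyadic $M\lesssim N_J$, noting that $2\sigma+6\e<1$.

We have $L^p_s\subset Y$. For $r>1$ this follows from $[\chi_{\{\jb\xi\ge M\}}f]_\ell\le(M\ell^2)^{-\frac1{2p}}\n f{L^p_s}$. For $r=1$ it follows from $|J|^{-1}\int_J|\xi|^{-8\e}\lesssim N_J^{-8\e}\lesssim h_J^2$.

\begin{satz}\label{t2}
Assume \eqref{range}.

{\rm i)} If $r\le2$, there is a covering set $R$ such that for $Z=Y$ and for $Z=L^p_s$
\[\n{T_{R_n}(f_1,f_2,f_3)}Z\lesssim\jb n^{-\frac\e2}\n{f_1}Z\n{f_2}Y\n{f_3}Y.\]

{\rm ii)} If $2<r\le4$, then \eqref{slice} holds with $R=\Gamma$, all $Z_j=L^p_s$ and $\frac1\nu=1-\frac2r$.
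\end{satz}

\begin{proof}
i) Let $c_0$ be a small constant. We take for $R$ the union of $R^0=\{NB^2\le4\}$ and of the following subsets of $\{NB^2>4\}$:
\begin{itemize}
\item[$R^1$:] (P$_1$) holds and $|\xi_1|\ge c_0|\xi_0|$;
\item[$R^2$:] (P$_3$) holds and $|\xi_3|<c_0|\xi_0|$;
\item[$R^3$:] (T) holds with $\xi_0=-3m$, and $|\xi_2-\xi_3|\le\min(|\xi_1-\xi_2|,|\xi_1-\xi_3|)$;
\item[$R^4$:] (T) holds with $\xi_1=-3m$, and $|\xi_0-\xi_2|\ge|\xi_0-\xi_3|$.
\end{itemize}
By Lemma \ref{l5}, $R$ is covering. On $R^2$ we have $2B\ge N-|\xi_3|\ge N/2$. So for small $c_0$
\begin{equation}\label{R2}
\xi_1^2-\xi_3^2\gtrsim N^2,\qquad\xi_2^2-\xi_3^2\gtrsim N^2\qquad\mbox{on }R^2.
\end{equation}
It follows that $\jb{\xi_0}\lesssim\jb{\xi_1}$ on all of $R$. Normalize $\n{f_2}Y=\n{f_3}Y=1$. If $S\subset R$ has type $(K,\lambda)$ with $\lambda\gtrsim1$, then Lemma \ref{l4} i) and \eqref{Y} give, for both choices of $Z$,
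\begin{equation}\label{op}
\n{T_S}{Z\to Z}\lesssim K\lambda^{-2\e}\quad(r>1),\hspace{1.2cm}\n{T_S}{Z\to Z}\lesssim K\quad(r=1).
\end{equation}
We split $R_n$ according to $1+NB^2\sim\omega$, with $\omega$ dyadic. Only $\omega\gtrsim\jb n$ occur, so it suffices to bound the operator norm by $C\omega^{-\e/2}$ for each $\omega$. All pieces to which we apply Lemma \ref{l3} are simple. In that lemma we may restrict $f_2,f_3$ to the frequencies which occur.

\smallskip
\emph{Regions $R^0$ and $R^1$.} Cut the line at the points $\pm\omega^{\frac13}j^{\frac23}$, $j=0,1,\dots$. The resulting intervals satisfy $\omega_I\sim\omega$, and their dilates by a fixed factor have bounded overlap. Let $\xi_0\in I$. Since $B^3\lesssim\omega\lesssim N^3$ and $N\le1+|\xi_0|+2B$, we have $N\sim N_I$ and hence $B\lesssim|I|$. Thus all $\xi_j$ lie in $I^*$ for a suitable $c$, and
\[\n{f_j}{L^2(I^*)}^2\lesssim|I|\,\omega^{-2\e},\qquad j=2,3.\]
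By Lemma \ref{l4} ii) we may treat each $I$ separately.

On $R^0$ we have $\omega\sim1$, so $\n{f_j}{L^1(I^*)}\lesssim|I|\sim N_I^{-\frac12}$ for $j=2,3$. Minkowski's inequality gives type $(1,1)$.

On $R^1$ we have $B\sim|I|$. Lemma \ref{l3} applies with $N_0=N$, $D_{12}=D_{13}=D_{02}=NB$, $L=B$ and $\lambda=1$. It gives type $(K,1)$ with
\[K^2=N^2\cdot\frac B{NB}\cdot\frac1{NB}\cdot\omega^{-2\e}\cdot B\omega^{-2\e}=\omega^{-4\e}.\]

In the three remaining regions $B\sim N\sim\omega^{\frac13}$. We shall decompose them with respect to a dyadic parameter $N^{-\frac12}\lesssim\rho\lesssim N$. It takes $O(\log2\omega)$ values, so an operator bound $CN^{-2\e}$ for each $\rho$ is enough.

\smallskip
\emph{Region $R^2$.} Let $|\xi_1-\xi_2|+N^{-\frac12}\sim\rho$ and $|\xi_0|\sim N_0$, where $N_0\in2^\Z$, $N_0\lesssim N$. Since $|\xi_1+\xi_2|\sim N_0$, we may take $D_{12}=N_0\rho$ and $D_{13}=D_{02}=N^2$. For fixed $\xi_0$ and $\xi_1-\xi_2$, the function $\Omega$ is a cubic polynomial in $\xi_3$ with derivative $3\xi_3^2-\frac32(\xi_1^2+\xi_2^2)$. By \eqref{R2} this confines $\xi_3$ to a set of measure $O(N^{-2})$. So \eqref{area} holds with $L=\rho$. As $|\xi_2|\sim N$ and $|\xi_3|\le N$, we may assume $[f_2]_\rho\lesssim1$ and $\n{f_3}{L^2}^2\lesssim N^{1-6\e}$. We obtain type $(K,1)$ with
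\[K^2=N_0^2\cdot\frac\rho{N^2}\cdot\frac1{N_0\rho}\cdot N^{1-6\e}=\frac{N_0}N\,N^{-6\e}.\]
The sum of these $K$ over $N_0$ is $O(N^{-3\e})$.

\smallskip
\emph{Regions $R^3$ and $R^4$.} Write the three clustered frequencies as $m+\eta_j$, so that $\sum\eta_j=0$. Let $\max|\eta_j|+N^{-\frac12}\sim\rho$. Then
\[\Omega=-24m^3+3m\sum\eta_j^2+\sum\eta_j^3=-24m^3+O(N\rho^2).\]
So $n$ determines $m$ up to $O(\rho^2/N)$, and the cluster lies in a fixed interval of length $O(\rho)$. In both regions $\xi_2$ and $\xi_3$ belong to the cluster. We may therefore take $L=\rho$ and assume $[f_2]_\rho^2\n{f_3}{L^2}^2\lesssim\rho\,h(N,\rho)^4$.

On $R^3$ both $|\xi_1-\xi_2|$ and $|\xi_1-\xi_3|$ are at least half the diameter of the cluster. We take $D_{12}=D_{13}=N\rho$, $D_{02}=N^2$ and $\lambda=N/\rho$, and obtain type $(K,\lambda)$ with $K=h(N,\rho)^2$. For $r=1$ we have $K\lesssim N^{-2\sigma}=N^{-2\e}$. For $r>1$ we have
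\[K\lambda^{-2\e}\lesssim(N\rho^2)^{-\e}(\rho/N)^{2\e}=N^{-3\e}.\]

On $R^4$ the distance $|\xi_0-\xi_2|$ is at least half the diameter. We take $D_{12}=D_{13}=N^2$, $D_{02}=N\rho$ and $\lambda=1$, and obtain
\[K=(\rho/N)^{\frac12}h(N,\rho)^2\lesssim(\rho/N)^{2\e}(N\rho^2)^{-\e}=N^{-3\e}.\]
In view of \eqref{op} this proves i).

\smallskip
ii) On $R^0$ only $O(1)$ values of $n$ occur, and all $\jb{\xi_j}\sim N$. For the intervals $I$ with $\omega=1$, H\"older's inequality gives
\[\n{f_j}{L^1(I^*)}\lesssim N_I^{-\frac1{2r}-s}\n{f_j}{L^p_s}\lesssim N_I^{-\frac12}\n{f_j}{L^p_s}.\]
Young's inequality and summation over $I$ in $\ell^p$ settle this region. Elsewhere, by Corollary \ref{k1}, it suffices to show that
\[|\xi_0|\jb{\xi_0}^s\lesssim\Delta^{\frac1r}\jb{\xi_1}^s\jb{\xi_2}^s\jb{\xi_3}^s.\]
If (P$_i$) holds and $B\ge N/10$, then $\Delta\gtrsim N^4$, and the inequality follows from $r\le4$. In the other cases all $|\xi_j|\sim N$. Moreover $\Delta\gtrsim N^2B^2\gtrsim N$ under (P$_i$), and $\Delta\gtrsim N^{\frac52}$ under (T). Here the inequality follows from $1-2s\le\frac1r$.
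\end{proof}

Theorems \ref{t1} and \ref{t2}, together with the embedding $L^p_s\subset Y$ for $r\le2$, give the local result.

\begin{satz}\label{t3}
In the range \eqref{range} the Cauchy problem \eqref{1} is locally wellposed in $\h rs$, in the sense of Theorem \ref{t1} with $Z=L^{r'}_s$.
\end{satz}

For $r>1$ the solutions are continuous in time with values in $\h rs$. They are limits of Schwartz solutions, so for $1<r\le2$ they agree with those of \cite{G04,GV}. For $r=1$ the Airy group itself is not strongly continuous, and it is $e^{t\partial_x^3}u(t)$ which is continuous in $\h1s$.

\section{A priori bounds and global solutions}

Let $u$ be a Schwartz solution and $q=u/\sqrt2$, so that $q_t+q_{xxx}=6q^2q_x$. For $\operatorname{Im}\zeta\ge0$ the problem
\begin{equation}\label{ZS}
\varphi_1'=q\varphi_2,\qquad\varphi_2'=i\zeta\varphi_2+q\varphi_1,\qquad\varphi(-\infty)=(1,0)
\end{equation}
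has a unique solution. The inverse transmission coefficient $\alpha(\zeta)=\varphi_1(+\infty)$ is continuous on the closed upper half plane and does not depend on $t$, see \cite{AKNS}. For $\zeta=k+i\ell$ with $\ell>0$ put
\[Q(y)=\ell^{-1}e^{-iky/\ell}q(y/\ell),\qquad\widehat Q(\eta)=\widehat q(k+\ell\eta),\qquad\Pi=\frac1{2\pi}\int\frac{|\widehat Q(\eta)|^2}{1+\eta^2}\,d\eta.\]
The first part of the next lemma is a variant of estimates in \cite{KT,KVZ}.

\begin{lemma}\label{l6}
{\rm i)} If $\n Q{H^{\e-1/2}}$ is small enough, then $\big|\log|\alpha(\zeta)|-\Pi\big|\lesssim\n Q{H^{\e-1/2}}^4$.

{\rm ii)} If $\n Q{L^\infty}$ is small enough, then $\big|\log|\alpha(\zeta)|-\Pi\big|\lesssim\n Q{L^2}^2\n Q{L^\infty}^2$.
\end{lemma}

\begin{proof}
Consider the Riccati equation $m=(1+\partial)^{-1}(Q-\overline Qm^2)$. Multiplication by $H^{\e+1/2}$-functions is bounded on $H^{\e-1/2}$. So in case i) the contraction principle gives a solution with $\n m{H^{\e+1/2}}\lesssim\n Q{H^{\e-1/2}}$. In case ii) it gives a solution in $C_0(\R)$ with $\n m{L^\infty}\lesssim\n Q{L^\infty}$. In both cases
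\[\varphi(x)=\exp\Big(\int_{-\infty}^{\ell x}\overline Qm\Big)\,\big(1,\ e^{ikx}m(\ell x)\big)\]
solves \eqref{ZS}. Therefore
\[\log|\alpha(\zeta)|=\re\int\overline Qm=\Pi-\re\int\overline Q\,(1+\partial)^{-1}(\overline Qm^2),\]
and the last term obeys the stated bounds.
\end{proof}

\begin{kor}\label{k2}
Schwartz solutions satisfy $\sup_t\n{\widehat u(t)}Y\lesssim(1+\n{\widehat{u_0}}Y)^{\frac1{4\e}}\n{\widehat{u_0}}Y$.
\end{kor}

\begin{proof}
For $K\ge1$ consider the continuous function
\[y(t)=\sup_{\omega_J\ge K}h_J^{-1}|J|^{-\frac12}\n{\widehat q(t)}{L^2(J)}.\]
Replacing $J$ by $K^{\frac12}J$ shows that $y(t)\le\n{\widehat q(t)}Y\le K^{\frac14}y(t)$. Let $J$ have centre $k$, length $\ell$ and $\omega_J\ge K$. Since $h_{2^jJ}\le2^{-2\e j}h_J$,
\[|J|^{-1}\n{\widehat q}{L^2(J)}^2\lesssim\Pi\lesssim\n Q{H^{\e-1/2}}^2\lesssim\sum_{j\ge0}2^{2\e j}|2^jJ|^{-1}\n{\widehat q}{L^2(2^jJ)}^2\lesssim h_J^2y^2.\]
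Also $h_J\lesssim K^{-\e}$. As long as $K^{-\e}y$ is small, Lemma \ref{l6} i) and the conservation of $\alpha$ thus yield
\[y(t)^2\lesssim y(0)^2+K^{-2\e}\big(y(0)^4+y(t)^4\big).\]
Choose $K^\e=C(1+\n{\widehat{u_0}}Y)$ with $C$ large. By continuity $y(t)\lesssim y(0)$ for all $t$.
\end{proof}

\begin{satz}\label{t4}
Let $1<r\le2$ and $s\ge s(r)$, or $r=1$ and $s>0$. Then for every real $u_0\in\h rs$ the solution of Theorem \ref{t3} extends to all $t\in\R$, and
\begin{equation}\label{growth}
\n{u(t)}{\h rs}\le Ce^{C|t|}\n{u_0}{\h rs},
\end{equation}
where $C$ depends only on $r$, $s$ and a bound for $\n{u_0}{\h rs}$. On bounded time intervals the flow is Lipschitz on bounded sets of data.
\end{satz}

\begin{proof}
Let $u$ first be a Schwartz solution. By Theorem \ref{t2} i), both parts of Theorem \ref{t1} apply with $Z=Y$ and $E=L^p_s$. By Corollary \ref{k2}, the same $\delta$ can be used at every initial time. The profile is smooth in $t$, hence belongs to $\A(E)$. Iterating \eqref{pers} gives \eqref{growth}.

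For $r>1$, Schwartz data are dense, and \eqref{growth} carries over to every solution on its interval of existence by continuous dependence. For $r=1$, fix $2\le\tilde p<\infty$ with $s\tilde p>\frac32$, so that $L^\infty_s\subset L^{\tilde p}_{1/(2\tilde p)}$. Truncating and mollifying $\widehat{u_0}$ gives real Schwartz data whose transforms converge in the larger space and have $L^\infty_s$-norm at most $2\n{\widehat{u_0}}{L^\infty_s}$. By Theorem \ref{t3} the solutions converge to $u$ in the larger space, and \eqref{growth} passes to the limit.

With \eqref{growth} at hand, Theorem \ref{t3} can be iterated up to any time.
\end{proof}

\section{Norm inflation}

We say that \emph{norm inflation} occurs in $\h rs$ if for every $\kappa>0$ there are a Schwartz solution $u$ and a time $0<t<\kappa$ with
\[\n{u(0)}{\h rs}\le\kappa,\qquad\n{u(t)}{\h rs}\ge\kappa^{-1}.\]
Then no local flow extending the classical one can be continuous at the origin.

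\subsection{Phase modulation}

A wave packet acquires a nonlinear phase, either from itself or from a long wave which it crosses. Multiplication by such a phase preserves $L^2$, but it can change the $\h r0$-norm by a large factor if $r\ne2$; for $r=\infty$ this goes back to \cite{BH}. Wave packet approximations were used for illposedness of \eqref{1} in \cite{CCT}, and recently for KdV in \cite{Ca}. To justify ours we treat the fast phase as an independent variable, as in \cite{JMR}.

We need the following standard stability property. On $\R$ or $\mathbb T\times\R$ consider
\begin{equation}\label{V}
V_\tau+\mathcal LV=D(V^3),\qquad0\le\tau\le1.
\end{equation}
Here $\mathcal L$ is a real skew-adjoint differential operator with constant coefficients, and $D$ is a constant vector field of length at most $2$. Both may depend on a parameter. Let $\tilde V$ be real and uniformly bounded in every $H^k$. Suppose that its residual $F$ in \eqref{V} and the difference $V(0)-\tilde V(0)$ tend to zero in every $H^k$, the former uniformly in $\tau$. \emph{Then $V$ eventually exists on $[0,1]$, and $V-\tilde V\to0$ in every $C([0,1],H^k)$.} Indeed, $\mathcal L$ drops out of the energy estimates, so that $e=V-\tilde V$ satisfies
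\[\tfrac d{d\tau}\n e{H^k}\le C_k(1+\n e{H^k}^2)\n e{H^k}+\n F{H^k},\qquad k\ge3,\]
and smooth solutions continue as long as their $H^3$-norm is bounded.

\begin{lemma}\label{l7}
Let $\psi,W\in\mathcal S$ with $W$ real. Let $a\to0$, and let $\lambda,\beta>0$ be constant multiples of powers of $a$. Assume one of the following:
\begin{itemize}
\item[a)] $W=0$, $\beta=1$, $\lambda=o(a)$; in this case put $\Theta=3|\psi|^2$.
\item[b)] $\lambda=a^2$, $\beta=o(1)$; in this case put $\Theta(y)=\int_{y-3}^yW^2$.
\end{itemize}
Then the solution with data $u_0=aW(\lambda x)+2a\beta\re(e^{ix}\psi(\lambda x))$ satisfies
\[\frac\lambda{a\beta}\,|\widehat u(a^{-2},1+\lambda\eta)|\longrightarrow|\widehat{\psi e^{i\Theta}}(\eta)|\qquad\mbox{in }L^2_{loc}(d\eta).\]
\end{lemma}

\begin{proof}
Let $V(\tau,\theta,y)$ solve \eqref{V} on $\mathbb T\times\R$ with
\[D=\partial_\theta+\lambda\partial_y,\qquad\mathcal L=a^{-2}(\partial_\theta+3\lambda\partial_y+D^3),\qquad V(0)=W+2\beta\re(\psi e^{i\theta}).\]
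Then $u(t,x)=aV(a^2t,x+t,\lambda(x+3t))$ by uniqueness in $H^3(\R)$. Note here that
\begin{equation}\label{trace}
\n{g(x+t,\lambda(x+3t))}{L^2_x}\le\lambda^{-\frac12}\n g{L^2_y(L^\infty_\theta)}.
\end{equation}
For $g\in\mathcal S$ we have, in every $H^k$,
\[\mathcal L(ge^{i\theta})=O(\lambda^2/a^2),\qquad a^2\mathcal L(ge^{3i\theta})=-24ige^{3i\theta}+O(\lambda).\]

In case a) put $\Psi=\psi e^{3i\tau|\psi|^2}$ and $\tilde V=2\re(\Psi e^{i\theta}-\frac{a^2}8\Psi^3e^{3i\theta})$. The residual is $O(\lambda^2/a^2+\lambda+a^2)$, so $V-\tilde V\to0$.

In case b) put $\tilde V=W(y-3\tau)$. The residual is $O(a^2)$, so again $V-\tilde V\to0$. The function $U=\beta^{-1}\partial_\theta V$ solves $U_\tau+\mathcal LU=3D(V^2U)$. Define $\Psi$ by $\Psi_\tau=3i\tilde V^2\Psi$, $\Psi(0)=\psi$. Then $2\re(i\Psi e^{i\theta})$ has the same initial value as $U$, and it solves this linear equation up to $o(1)$ in $L^2$. By the $L^2$ energy estimate it differs from $U$ by $o(1)$ in $L^2$.

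In both cases $\Psi(1)=\psi e^{i\Theta}$. Let $V_0(y)$ be the mean of $V(1)$ in $\theta$. Poincar\'e's inequality on $\mathbb T$ gives
\[V(1)=V_0+2\beta\re(\Psi(1)e^{i\theta})+\beta e,\qquad\n e{L^2_y(L^\infty_\theta)}\to0.\]
Insert this into $\frac\lambda{a\beta}\widehat u(a^{-2},1+\lambda\eta)$. The term $\Psi e^{i\theta}$ gives the asserted limit. By \eqref{trace}, $e$ contributes $o(1)$ in $L^2_\eta$. The two other terms have moduli $|\widehat\Psi(1,-\eta-2/\lambda)|$ and $\beta^{-1}|\widehat{V_0}(\eta+1/\lambda)|$. They tend to zero in $L^2_{loc}$, because $\Psi(1)\in\mathcal S$ and $V_0$ is bounded in every $H^k$.
\end{proof}

\begin{kor}\label{k3}
Let $1\le r\le\infty$. Norm inflation occurs in $\h rs$ if $r\ne2$ and $s<s(r)$. If $r>4$, it occurs for every $s\in\R$.
\end{kor}

\begin{proof}
Let $g=e^{-y^2}$, and let $\phi$ be real analytic and not affine. Outside a set on which $g$ has small integral, van der Corput's lemma applies to $ge^{iK\phi}$. Hence $\n{\widehat{ge^{iK\phi}}}{L^\infty}\to0$ as $|K|\to\infty$. The $L^2$-norm is constant, so the $L^p$-norm tends to $0$ for $p>2$ and to $\infty$ for $p<2$. Consequently the ratio
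\[\n{\widehat{\psi e^{i\Theta}}}{L^p}\big/\n{\widehat\psi}{L^p}\]
can be made arbitrarily large. In case a) take $\psi=\sqrt Kg$ if $p<2$, and $\psi=\sqrt Kge^{-3iKg^2}$ if $p>2$. In case b), with $p<2$, take $\psi=g$ and $W=\sqrt Kg$. We fix such profiles, with the ratio large in terms of $\kappa$.

Let $N=a^{-\frac23-\gamma}$ with a small $\gamma>0$. For $u$ from Lemma \ref{l7} put
\[v(t,x)=Nu(N^3t,Nx),\qquad t_*=a^{-2}N^{-3}=a^{3\gamma},\qquad\Lambda=N^{s+\frac1p}a\beta\lambda^{-\frac1r}.\]
Then $t_*\to0$. For small $a$, Lemma \ref{l7} and Fatou's lemma give
\[\n{v(t_*)}{\h rs}\ge c\Lambda\n{\widehat{\psi e^{i\Theta}}}{L^p}.\]
The oscillating part of $v(0)$ has norm at most $C\Lambda\n{\widehat\psi}{L^p}$ for small $a$, by the rapid decay of $\widehat\psi$. Here $c$ and $C$ depend only on $s$. So it is enough to give $\Lambda$ the constant value $\kappa/(2C\n{\widehat\psi}{L^p})$, while the part of $v(0)$ containing $W$ tends to zero.

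\smallskip
\emph{The case $s<\frac1{2p}$, $r<\infty$, $r\neq2$.} We use a) and define $\lambda$ by
\[\lambda^{\frac1r}=\Lambda^{-1}a^{1-(\frac23+\gamma)(s+\frac1p)}.\]
For small $\gamma$ the exponent exceeds $1-\frac1p=\frac1r$. Thus $\lambda=o(a)$, as required.

\smallskip
\emph{The case $s\ge\frac1{2p}$, $r>4$.} We use b) with
\[\beta=\Lambda N^{-s-\frac1p}a^{\frac2r-1}\le\Lambda a^{\frac1r+\frac{3\gamma}{2p}}\longrightarrow0.\]
Since $N\lambda\le1$, the part of $v(0)$ containing $W$ has norm
\[O\big(N^{\frac1p}a^{1-\frac2r}\big)=O\big(a^{\frac13-\frac4{3r}-\frac\gamma p}\big).\]
This tends to zero for small $\gamma$, because $r>4$.

\smallskip
\emph{The case $s<\frac12$, $r=\infty$.} We use a) with $\lambda=a^2$. Now $\Lambda\to0$, and we only get a solution with
\[0<\n{v(0)}{\h\infty s}\le\tfrac\kappa4,\qquad\n{v(t_*)}{\h\infty s}\ge8\kappa^{-2}\n{v(0)}{\h\infty s}.\]
The means $L_M$ of $|\sum_{j=1}^Me^{ij\theta}|$ over $\mathbb T$ start at $1$ and tend to infinity in steps of size at most $1$. Choose $M$ with $\frac\kappa4\le L_M\n{v(0)}{\h\infty s}\le\frac\kappa2$, and put $v_X=\sum_{j=1}^Mv(t,x-jX)$. As $X\to\infty$ we have $\n{v_X(t)}{\h\infty s}\to L_M\n{v(t)}{\h\infty s}$, and the residual of $v_X$ in \eqref{1} tends to zero in every $H^k$. By stability, the solution with data $v_X(0)$ differs from $v_X$ by $o(1)$ in $H^3\subset\h\infty s$. For large $X$ it has the required properties.
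\end{proof}

\subsection{The critical space}

In $\h10$ we use a different mechanism. Many scales around a single frequency accumulate in the transmission coefficient, but not in the Fourier transform.

\begin{lemma}\label{l8}
For all $\kappa,M>0$ there is a real $q\in C_0^\infty(\R)$ with $\n{\widehat q}{L^\infty}\le\kappa$ and $|\alpha(1)|>M$.
\end{lemma}

\begin{proof}
For complex $P\in C_0^\infty$, the transfer matrix from $-\infty$ to $+\infty$ of the system $\Phi_1'=\overline P\Phi_2$, $\Phi_2'=P\Phi_1$ has the form
\[\begin{pmatrix}a[P]&\overline{b[P]}\\ b[P]&\overline{a[P]}\end{pmatrix},\qquad|a[P]|^2-|b[P]|^2=1.\]
It is invariant under translations and under $P\mapsto\lambda P(\lambda\,\cdot)$. It is multiplicative for potentials with consecutive supports. By \eqref{ZS}, $\alpha(1)=a[e^{-ix}q]$.

Fix $0\le\phi\in C_0^\infty(0,1)$ with integral $1$. For $z\neq0$ we have $a[z\phi]=\cosh|z|$ and $b[z\phi]=\frac z{|z|}\sinh|z|$. For small $\gamma>0$ let
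\[P(x)=\gamma\big(\phi(x)+i\phi(x-1)-(1+i)\phi(x-2)\big).\]
The first two bumps together, and the third one alone, have
\[|a|^2=\cosh^4\gamma+\sinh^4\gamma\qquad\mbox{and}\qquad|a|^2=\cosh^2(\sqrt2\gamma),\]
respectively. These numbers differ by $\frac43\gamma^4+O(\gamma^6)$. So the product of the two matrices is not diagonal, that is, $|a[P]|>1$. Since $\int P=0$, we also have $|\widehat P(\eta)|\lesssim\gamma\min(|\eta|,|\eta|^{-1})$.

Put $q_j(x)=2\re(e^{ix}2^{-j}P(2^{-j}x))$. Then $\sum_{j\ge0}|\widehat{q_j}(\xi)|\le C\gamma\le\kappa$ for all $\xi$, if $\gamma$ is small. Moreover, as $j\to\infty$,
\[a[e^{-ix}q_j]=a[P+e^{-i2^{j+1}x}\overline P]\longrightarrow a[P].\]
This follows from the Arzel\`a-Ascoli theorem, since these potentials are uniformly bounded, have a common compact support and converge weakly to $P$. So $|a[e^{-ix}q_j]|\ge\mu>1$ for all large $j$.

Translating $q_j$ by $x_j$ leaves the entry $a$ unchanged and multiplies $b$ by $e^{-ix_j}$. The upper left entry of a product of two transfer matrices is $a_2a_1+\overline{b_2}b_1$. We can therefore place translates of the $q_j$ one after the other so that these two terms have the same argument at each step. The sum of $k$ such translates satisfies $|\alpha(1)|\ge\mu^k$ and $\n{\widehat q}{L^\infty}\le\kappa$.
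\end{proof}

\begin{kor}\label{k4}
Norm inflation occurs in $\h10$.
\end{kor}

\begin{proof}
Take $q(0)$ from Lemma \ref{l8}. By continuity, $|\alpha(\zeta)|>M$ for some $\zeta$ with $\operatorname{Im}\zeta>0$. By the asymptotics of Deift and Zhou \cite{DZ}, every real Schwartz solution of $q_t+q_{xxx}=6q^2q_x$ satisfies $\n{q(t)}{L^\infty}\to0$ as $t\to\infty$. Since $\n{q(t)}{L^2}$ is conserved, Lemma \ref{l6} ii) gives
\[\log M<\lim_{t\to\infty}\Pi(t)\le\tfrac12\liminf_{t\to\infty}\n{\widehat q(t)}{L^\infty}^2.\]
So arbitrarily small data reach an arbitrarily large norm. The scaling preserves the $\h10$-norm and makes the time as short as we wish.
\end{proof}

Theorem \ref{t3} and Corollaries \ref{k3} and \ref{k4} together give the classification.

\begin{satz}\label{t5}
Let $1\le r\le\infty$, $r\ne2$, and $s\in\R$. The Cauchy problem \eqref{1} is locally wellposed in $\h rs(\R)$ if and only if either $1<r\le4$ and $s\ge\frac12-\frac1{2r}$, or $r=1$ and $s>0$. In all other cases norm inflation occurs.
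\end{satz}

\end{document}
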